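# Exact band edge and localization bounds for the Anderson model with uncorrelated speckle potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-energy boundary of the phase diagram of atoms on a hypercubic lattice with uncorrelated blue-speckle disorder comparable to the bandwidth. This boundary was previously obtained from numerics, or from the self-consistent theory of localization with a fitted constant. We prove that in high dimension $d$ the localization length rises from order one to at least an exponential in $d$ across a sharply defined energy. This energy equals the band edge of the coherent potential approximation up to a relative correction of order $d^{-2}$, which we calculate. In three dimensions we derive a single-site inequality, free of fitted parameters, that guarantees localization below explicit energies.

## I. Introduction and model Hamiltonian

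Experiments with ultracold atoms in laser speckles [1] have made the position of the three-dimensional mobility edge a quantitative question. Once its mean is subtracted, a blue-detuned speckle of strength $V_0$ has the on-site distribution

$$P(V)=\frac{\Theta(V+V_0)}{V_0}\,e^{-(V+V_0)/V_0},\tag{1}$$

with $\Theta$ the step function. A red speckle has the opposite sign, and a very different mobility edge [2].

Pasek, Zhao, Delande and Orso [3] isolated the role of Eq. (1) by removing the spatial correlations. They computed the phase diagram with transfer matrices. They then reproduced its shape by inserting the coherent potential approximation (CPA) into the self-consistent theory of localization (SCTL), with one constant fitted to the box distribution. They observed that the blue mobility edge stays close to the CPA band edge even at moderate disorder. Neither approximation comes with an error estimate there.

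Rigorous results concern other regimes. Localization holds in a small, unspecified neighborhood of the bottom of the spectrum [4,5], in a larger interval at asymptotically weak disorder [6], and at all energies for a box of width above $100.6$ in three dimensions [7]. Recent work on delocalization requires weak disorder [8,9]. To our knowledge, no explicit interval of localized states has been established for the values $1\le V_0\le10$ relevant to Ref. [3].

Large connectivity provides a small parameter when the disorder does not. It has been used to locate mobility edges on the Bethe lattice [10], whose spectrum, however, does not reach the energies considered here. On the hypercubic lattice the CPA becomes exact as $d\to\infty$ for energies and disorder of order $\sqrt d$ [11], and renormalization arguments predict a nearly sharp band edge for $d>4$ [12]. The closest rigorous work is that of Manai and Warzel [13] on the quantum random energy model, whose typical potential is also of order $\sqrt d$. Like them, we use the smallness of the hopping inside a ball, and the self-averaging of disorder on states of extreme kinetic energy.

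Here we treat disorder of order $d$, for which the whole distribution contributes at leading order. We determine the edge from both sides in high dimension, and bound the mobility edge from below in three dimensions.

With the hopping amplitude as the unit of energy, the Hamiltonian on $\mathbb Z^d$ is

$$H=-T+V,\qquad (T\Psi)(x)=\sum_{e}\Psi(x+e).\tag{2}$$

The sum runs over the $K=2d$ unit vectors, so that $T(\mathbf k)=2\sum_j\cos k_j$. The potentials $V(x)$ are independent and distributed as in Eq. (1). The spectrum starts at $-K-V_0$. A bar denotes the disorder average, and $N(E)$ is the number of states per site below $E$.

Section II states the results. Section III derives the band edge and the bounds on $N(E)$. Section IV turns to the localization length, and Sec. V discusses the consequences for the two speckle colors.

## II. Exact results for the phase diagram

We characterize an open energy interval $I$ by the eigenfunction correlator

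$$Q_I(x)=\overline{\sup_{\varphi}|\langle0|\varphi(H)|x\rangle|},\tag{3}$$

where $|\varphi|\le1$ and $\varphi$ vanishes outside $I$. The localization length $\xi(I)$ is the smallest $\xi$ such that $Q_I(x)\le e^{-|x|/\xi}$ for all $x$, with $|x|=\max_j|x_j|$. If it is finite, the spectrum in $I$ is pure point, the eigenfunctions decay exponentially, and wave packets remain confined for all times [4].

**Three dimensions.** Let $V_0\ge1$ and $E_0<-V_0-4.05$. We shall prove that $\xi((-\infty,E_0))$ is finite whenever

$$\int P(V)\exp\left(\frac{3.8}{V-E_0-4.05}\right)dV\le5.77.\tag{4}$$

Table I lists energies that satisfy this condition.

| $V_0$ | Bottom of the spectrum | $E_0$ | Upper bound on the integral |
|---|---|---|---|
| 1 | $-7$ | $-6.65$ | 5.71 |
| 2 | $-8$ | $-7.40$ | 5.50 |
| 5 | $-11$ | $-10.00$ | 5.68 |
| 8 | $-14$ | $-12.85$ | 5.71 |

*Table I. All states below $E_0$ are localized. The last column is derived in Sec. III C.*

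**High dimension.** Let $V_0=vK$, with any fixed $v>0$. Define $y\in(0,1)$ and $\nu>0$ by

$$\int_0^\infty\frac{e^{-u}\,du}{vu+y}=1,\qquad 1+\nu=\int_0^\infty\frac{e^{-u}\,du}{(vu+y)^2}=\frac{1-y}{vy}.\tag{5}$$

The first relation is the familiar mean-field equation for a ground state in a random potential [14].

By the CPA band edge we mean the energy at which the effective medium reaches the bottom of the clean band, $E-\Sigma=-K$. The vanishing of the averaged single-site $t$-matrix then reads

$$\overline{(V-E-\Delta)^{-1}}=g,\qquad g=\int\frac{d^dk}{(2\pi)^d}\frac1{K-T(\mathbf k)},\qquad\Delta=K-\frac1g.\tag{6}$$

Its unique solution with $E+\Delta<-V_0$ is

$$E_{\rm BE}^{\rm CPA}=-(v+y)K-\frac{\nu}{1+\nu}+O(K^{-1}).\tag{7}$$

Our main result is the following. Fix $\eta\in(0,y)$ and set $n=\lfloor\eta^2K/300\rfloor$. For all sufficiently large $d$ there is an energy

$$\boxed{E_*=E_{\rm BE}^{\rm CPA}-\frac{\nu^2}{(1+\nu)K}+O(K^{-3/2})}\tag{8}$$

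with two properties, valid for every $\varepsilon$ between $e^{-n/2}$ and $1$. Below $E_*$,

$$N(E_*-\varepsilon)\le\exp(-e^{n/2}),\qquad \xi\big((-\infty,E_*-\varepsilon)\big)\le\frac{24}{\sqrt\varepsilon}.\tag{9}$$

Above it, every interval $I$ of length $\varepsilon$ between $E_*$ and $-(v+\eta)K$ has

$$\xi(I)\ge\varepsilon\,e^{n}/K^8.\tag{10}$$

The two regimes are thus separated by an exponentially narrow range of energies. Equation (10) is a lower bound: we do not prove that $\xi$ is infinite above $E_*$.

## III. Disorder-averaged Green's function

In Secs. III A and III B, $K$ is large and the energy lies in the window $\eta K\le-V_0-E\le K$. The letters $c$ and $C$ denote positive constants depending only on $v$ and $\eta$. We write

$$D=V-E,\qquad X=1/D,\qquad a=\eta K/2,$$

so that $0<X\le1/(2a)$. The moments $m_j=\overline{X^j}$ are of exact order $K^{-j}$. We also set $Y=X-m_1$ and $\sigma^2=\overline{Y^2}$.

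### A. Dressed plane waves and comparison with the CPA

We use the Bloch decomposition of a stationary random operator [15]. Let $f$ be a function of the disorder, and let $S_x$ replace each $V(z)$ by $V(z+x)$. The wave $e^{i\mathbf k\cdot x}S_xf$ keeps its form under $H$, which acts on the amplitude $f$ as

$$H_{\mathbf k}=V(0)-T_{\mathbf k},\qquad T_{\mathbf k}=\sum_ee^{i\mathbf k\cdot e}S_e.\tag{11}$$

These operators are self-adjoint for the scalar product $\langle f,f'\rangle=\overline{f^*f'}$. The constant amplitude $1$ is the bare plane wave. The averaged Green's function and the spectral function follow from the Fourier series

$$\langle1,\varphi(H_{\mathbf k})1\rangle=\sum_xe^{i\mathbf k\cdot x}\,\overline{\langle0|\varphi(H)|x\rangle}.\tag{12}$$

Although $\|T\|=K$, the hopping is much smaller on local functions. Let $\mathcal B_j$ be the set of sites within $j$ steps of the origin. Inside $\mathcal B_j$, split $T$ into outward hops and their adjoint. Each site has at most $K$ outward and $j$ inward neighbors, so each part has norm at most $\sqrt{Kj}$ by the Schur test. Hence

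$$\|Tf\|\le2\sqrt{Kj}\,\|f\|\quad\text{for $f$ supported in }\mathcal B_{j-1}.\tag{13}$$

The same inequality holds for $T_{\mathbf k}$ acting on an amplitude of zero mean that depends only on the potentials in $\mathcal B_{j-1}$. To see this, reveal the potentials in lexicographic order. Let $f_z$ be the change in the conditional average of $f$ when $V(z)$ is revealed. The $f_z$ are orthogonal, add up to $f$, and vanish outside $\mathcal B_{j-1}$. The order is translation invariant, so $\|(T_{\mathbf k}f)_z\|\le\sum_e\|f_{z-e}\|$. It remains to apply Eq. (13) to the function $z\mapsto\|f_z\|$.

Our choice of $n$ ensures that $2\sqrt{2Kn}\le a/e$. Applying Eq. (13) $n$ times to a function supported in $\mathcal B_n$, we find

$$\|\Theta(T-a)f\|\le a^{-n}\|T^nf\|\le e^{-n}\|f\|,\tag{14}$$

and likewise for amplitudes of zero mean.

We now dress the plane wave. With $\Pi f=f-\overline f$, define

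$$\psi=\sum_{j=0}^{n-1}\psi_j,\qquad\psi_0=X(0),\qquad\psi_j=X(0)\,T_{\mathbf k}\Pi\psi_{j-1}.\tag{15}$$

By Eq. (13), step $j$ multiplies the norm by at most $(2/\eta)\sqrt{j/K}\le1/(2e)$. In particular $\|\psi\|\le C/K$, and for fixed $j$ the terms from $\psi_j$ onward add up to $O(K^{-1-j/2})$.

The average $\lambda(\mathbf k,E)=\overline\psi$ is real, because $T_{\mathbf k}\Pi$ is self-adjoint. Set $F=T(\mathbf k)\lambda$. Since $T_{\mathbf k}\psi=T_{\mathbf k}\Pi\psi+F$, the sum telescopes:

$$(H_{\mathbf k}-E)\psi=1-F(\mathbf k,E)-r,\qquad r=T_{\mathbf k}\Pi\psi_{n-1},\qquad\|r\|\le e^{-n}.\tag{16}$$

Thus $F=1$ is the dispersion relation of waves with an exponentially long lifetime.

We have $\psi_1=X(0)\sum_ee^{i\mathbf k\cdot e}Y(e)$, whose average vanishes. Moreover $\partial_EX=X^2$, so an energy derivative multiplies the bound on $\psi_j$ by at most $(j+1)/(\eta K)$. Therefore, uniformly in $\mathbf k$ and $E$,

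$$\lambda=m_1+O(K^{-2}),\qquad\partial_E\lambda=m_2+O(K^{-3}).\tag{17}$$

It follows that $F_{\max}(E)=\max_{\mathbf k}F(\mathbf k,E)$ equals $Km_1+O(K^{-1})$ and increases with slope at least $c/K$. By Eq. (5) it crosses $1$ inside the window. We define $E_*$ by $F_{\max}(E_*)=1$.

To locate $E_*$ we need three more terms:

$$\begin{aligned}
\overline{\psi_2}&=\overline{X(0)\,|T_{\mathbf k}Y(0)|^2}=Km_1\sigma^2,\\
\overline{\psi_3}&=\langle\psi_1,T_{\mathbf k}\psi_1\rangle=T(\mathbf k)\,\sigma^4,\\
\overline{\psi_4}&=\overline{X(0)\,|T_{\mathbf k}\psi_1|^2}=K^2\left(m_1^2\,\overline{XY^2}+2m_1^3\sigma^2+m_1\sigma^4\right)+O(K^{-4}).
\end{aligned}\tag{18}$$

The last two lines use $T_{\mathbf k}\psi_1=\sum_{e,e'}e^{i\mathbf k\cdot(e+e')}X(e)Y(e+e')$. In $\overline{\psi_3}$, the average of $X(0)Y(e'')X(e)Y(e+e')$ survives only for $e''=e=-e'$.

In $\overline{\psi_4}$, different endpoints $e+e'$ do not interfere. The origin contributes $\overline{XY^2}(K^2m_1^2+K\sigma^2)$. Each of the $K$ sites $2e$ contributes $m_1m_2\sigma^2$. Each of the $K(K-2)/2$ remaining sites contributes $m_1\sigma^2(4m_1^2+2\sigma^2)$. Collecting the terms gives

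$$\begin{aligned}
\lambda&=\lambda_0+T(\mathbf k)\sigma^4+O(K^{-7/2}),\\
\lambda_0&=m_1+Km_1\sigma^2+K^2\left(m_1^2\,\overline{XY^2}+2m_1^3\sigma^2+m_1\sigma^4\right).
\end{aligned}\tag{19}$$

We next expand the CPA. The lattice Green's function obeys $Kg=1+K^{-1}+3K^{-2}+O(K^{-3})$ [16], so $\Delta=1+2/K+O(K^{-2})$. Equation (6) gives $g=m_1+\Delta m_2+\Delta^2m_3+O(K^{-4})$. Inserting this in the identity $1/K=g/(1+\Delta g)$, we find at the CPA edge

$$\frac1K=m_1+\left(1+\frac2K\right)\sigma^2+\overline{XY^2}+O(K^{-4}).\tag{20}$$

At $E=-(v+y)K$ one has $Km_1=1$, $K^2m_2=1+\nu$ and $K^2\sigma^2=\nu$. Since $\partial_Em_1=m_2$, Eq. (20) yields Eq. (7).

Equation (20) also gives $Km_1=1-K\sigma^2+O(K^{-2})$. On substitution in $\lambda_0$, the terms in $\sigma^4$ cancel and leave $\lambda_0=1/K+O(K^{-4})$ at the CPA edge. On the other hand,

$$F_{\max}=K\lambda_0+K^2\sigma^4+O(K^{-5/2}),$$

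and the first two terms together have energy derivative $Km_2+O(K^{-2})$. Hence $E_*-E_{\rm BE}^{\rm CPA}=-K\sigma^4/m_2+O(K^{-3/2})$, which is Eq. (8).

### B. Density of states and band edge

The dressed waves do not by themselves exclude other states below $E_*$. To count all states, we work on a periodic lattice whose size is sent to infinity at fixed $d$. Define

$$T_>=(T-a)\Theta(T-a),\qquad\Gamma=(D-T+T_>)^{-1},\qquad Z=T_>^{1/2}\,\Gamma\,T_>^{1/2}.\tag{21}$$

For every realization, $0<\Gamma\le1/a$, and $\Gamma D=1+\Gamma(T-T_>)$ has norm at most $C$. We have $H-E=\Gamma^{-1}-T_>$. By the Birman–Schwinger principle, the number of levels not exceeding $E$ equals the number of eigenvalues of $Z$ that are at least $1$.

The averages $\overline\Gamma$ and $\overline Z$ are diagonal in momentum, and $\overline Z(\mathbf k)=0$ if $T(\mathbf k)\le a$. If $T(\mathbf k)>a$, Eq. (14) applied to $\Pi\psi$ shows that $T_>$ maps the amplitude $\psi$ to $[T(\mathbf k)-a]\lambda+O(e^{-n})$. By Eq. (16), $\Gamma^{-1}$ therefore maps it to $1-a\lambda+O(e^{-n})$. Applying $\Gamma$ and averaging gives

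$$\lambda=(1-a\lambda)\overline\Gamma(\mathbf k)+O(e^{-n}/K).$$

Since $0<a\lambda\le1/2+O(K^{-1})$, we obtain

$$1-\overline Z(\mathbf k)=\frac{1-F(\mathbf k,E)}{1-a\lambda}+O(e^{-n}).\tag{22}$$

At $E=E_*-\varepsilon/2$, with $e^{-n/2}\le\varepsilon\le1$, this implies $\overline Z\le1-c\varepsilon/K$.

To bound the fluctuations, consider $\phi=\sum_{j=0}^{n-1}(XT)^j|z\rangle$ for any site $z$. By Eq. (13), $\|\phi\|\le2$ and $(D-T)\phi=D|z\rangle+O(Ke^{-n})$. By Eq. (14), $T_>\phi=O(Ke^{-n})$. Thus $\Gamma D|z\rangle=\phi+O(e^{-n})$. A second use of Eq. (14) gives, for every realization,

$$|w_z\rangle=T_>^{1/2}\,\Gamma D|z\rangle,\qquad\|w_z\|^2\le CKe^{-2n}.\tag{23}$$

Replace $V(z)$ by an independent copy, and mark the new quantities with a prime. The resolvent identity gives

$$Z-Z'=[X(z)-X'(z)]\,|w_z\rangle\langle w'_z|.$$

This operator is Hermitian, so $(Z-Z')^2\le CK^{-1}e^{-2n}|w_z\rangle\langle w_z|$. Also $\sum_z|w_z\rangle\langle w_z|=T_>^{1/2}\Gamma D^2\Gamma T_>^{1/2}\le CK$. Let $\mathcal V$ be $\frac12\sum_z(Z-Z')^2$, averaged over the copies only. Then $\mathcal V\le Ce^{-2n}$.

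For a bounded Hermitian matrix depending on independent variables, the matrix Efron–Stein inequality [17, Theorem 4.2] gives, for every integer $p\ge1$,

$$\overline{\operatorname{tr}(Z-\overline Z)^{2p}}\le(4p-2)^p\;\overline{\operatorname{tr}\mathcal V^{\,p}}.\tag{24}$$

By the min-max principle, $Z-\overline Z$ has at least as many eigenvalues $\ge c\varepsilon/K$ as $Z$ has eigenvalues $\ge1$. Taking $p=\lceil e^{n/2}\rceil$, we find for large $d$

$$N(E_*-\varepsilon/2)\le\left(\frac{CpK^2e^{-2n}}{\varepsilon^2}\right)^p\le\exp(-e^{n/2}).\tag{25}$$

This contains the first part of Eq. (9).

### C. Density of states in three dimensions

For $d=3$ we need explicit constants, so we flatten the upper part of the band completely. Let $\omega(\mathbf k)=6-T(\mathbf k)$. Choose $b,\mu>0$, put $B=b+\mu$, and define

$$R(\mathbf k)=\Theta(b-\omega)\left(\frac1{\omega+\mu}-\frac1B\right),\qquad\gamma=\int\frac{d^3k}{(2\pi)^3}R,\qquad n_b=\int\frac{d^3k}{(2\pi)^3}\Theta(b-\omega).\tag{26}$$

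For $E<b-6-V_0$, introduce the bounded single-site $t$-matrix

$$t=\frac{\zeta}{1+\zeta/B}=B-\frac{B^2}{V-E-6+b},\qquad\zeta=V-E-6-\mu.\tag{27}$$

We claim that, for any $\theta>0$,

$$\overline{e^{-\theta t}}\le1\quad\Longrightarrow\quad N(E)\le n_b\,e^{-\theta/\gamma}.\tag{28}$$

For $b=1/g$ and $\mu\to0$, the equation $\overline t=0$ is the CPA condition (6). A suitable $\theta$ exists whenever $\overline t>0$, so Eq. (28) applies all the way up to the CPA edge.

To prove the claim, we again use a periodic lattice and note that $H-E\ge(B^{-1}+R)^{-1}+\zeta$. Consider the quadratic form

$$\|h\|^2+B\|f-R^{1/2}h\|^2+\langle f|\zeta|f\rangle,$$

with $h$ in the range of $R$. Minimizing over $h$ gives the form of $(B^{-1}+R)^{-1}+\zeta$. Minimizing over $f$ gives that of $1+R^{1/2}tR^{1/2}$. Both diagonal blocks are positive definite, so these two Schur complements have equally many nonpositive eigenvalues. The number of levels below $E$ is therefore at most

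$$e^{-\theta/\gamma}\operatorname{tr}\exp\Big(-\theta\sum_xt(x)P_x\Big).$$

Here $P_x=\gamma^{-1}R^{1/2}|x\rangle\langle x|R^{1/2}$ is a rank-one projector, and the trace is over the range of $R$. In finite volume, the integrals in Eq. (26) stand for their Riemann sums.

For independent bounded Hermitian matrices $Z_x$, Lieb's concavity theorem implies [18, Lemma 3.4]

$$\overline{\operatorname{tr}\exp\textstyle\sum_xZ_x}\le\operatorname{tr}\exp\textstyle\sum_x\ln\overline{e^{Z_x}}.$$

In our case $\overline{e^{Z_x}}=1+(\overline{e^{-\theta t}}-1)P_x\le1$. The averaged trace is thus at most the rank of $R$, and Eq. (28) follows.

We choose $b=2$, $\mu=1/6$ and $\theta=3.8/B^2$. The substitution $p_j=2\sin(k_j/2)$ gives $\omega=p^2$, with a Jacobian no larger than $(1-p^2/4)^{-1/2}$. Radial integration then yields

$$n_b\le\frac{\pi-2}{2\pi^2}<0.058,\qquad\gamma\le\frac1{2\pi^2}\left[\frac\pi2-\frac25\arctan5-\frac{6(\pi-2)}{13}\right]<0.0251.\tag{29}$$

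Hence $\theta/\gamma-\ln n_b>35$. Since $e^{\theta B}>5.77$, condition (4) implies

$$N(E_0+0.05)\le e^{-35}.\tag{30}$$

Table I can be checked by hand. The integral in Eq. (4) is $V_0^{-1}\int_{z_0}^\infty e^{\Phi(z)}dz$, where

$$z_0=-V_0-E_0-4.05,\qquad\Phi(z)=3.8/z-(z-z_0)/V_0.$$

The function $\Phi$ is convex, so it lies below its chords between the nodes $z/z_0=1,1.2,1.5,2,3,5,10,20$. Each piece is at most $(z_{j+1}-z_j)(e^{\Phi_j}-e^{\Phi_{j+1}})/(\Phi_j-\Phi_{j+1})$, and the tail is at most $V_0e^{\Phi(20z_0)}$. For $V_0=8$, rounding upward gives

$$(12.67+8.41+6.11+5.16+4.34+4.44+3.01+1.52)/8<5.71.$$

The other rows use the same nodes.

## IV. Localization length

### A. Finite-size criterion

A sufficiently small density of states implies localization. We need this known principle with explicit constants, and obtain them by the fractional-moment method [4,19].

Choose $0<s<1$, $0<\kappa\le1/2$, an energy gap $\alpha>2(\cosh\kappa-1)$ and an integer $L\ge1$. Put $M=2L+3$ and $A_s=(4/V_0)^s/(1-s)$. Suppose that, for some $E_0>-K-V_0$,

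$$KA_sM^{2d-1}N(E_0+\alpha)+K^2A_s^2M^{(d-1)(2-s/2)}\left[\frac{\sqrt{K+2}\,e^{-\kappa L}}{\alpha-2(\cosh\kappa-1)}\right]^s\le q<1.\tag{31}$$

We show that, for $I=(-\infty,E_0)$ and $x\ne0$,

$$Q_I(x)^2\le\frac{KA_s(E_0+K+V_0)}{V_0}\,q^{|x|/(L+2)-1}.\tag{32}$$

Let $G_\Lambda=(H_\Lambda-E)^{-1}$, where $H_\Lambda$ is the restriction to a finite set $\Lambda$ and $E\le E_0$. The block of $G_\Lambda$ on two sites is the inverse of a symmetric $2\times2$ matrix in which their potentials appear additively on the diagonal. Wegner's estimate [4] bounds the mean number of eigenvalues of that matrix in an interval $J$ by $2|J|/V_0$. An element of $G_\Lambda$ therefore exceeds $\beta$ in modulus with probability at most $4/(V_0\beta)$. Consequently, the average of $|G_\Lambda(z,z')|^s$ over $V(z)$ and $V(z')$ alone is at most $A_s$. The same holds for $z=z'$.

Let $W$ and $W^+$ be the cubes $|z|\le L$ and $|z|\le L+1$. For $x\notin W^+$,

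$$G_\Lambda(0,x)=\sum_{(z,z')}G_\Lambda(0,z)\,G_{\Lambda\setminus W^+}(z',x).\tag{33}$$

The sum runs over at most $KM^{d-1}$ bonds leaving $W^+$. The last factor does not depend on the potentials in $W^+$, over which we now average.

Call a configuration *bad* if $H_{W\setminus\{0\}}$ has a level below $E_0+\alpha$. Translates of $W$ with period $2L+2$ are not connected by any bond, so by the min-max principle each bad translate supplies one level of $H$. The probability of a bad configuration is thus at most $M^dN(E_0+\alpha)$. This event does not involve $V(0)$ or $V(z)$. Averaging over these two potentials and summing over bonds gives the first term of Eq. (31).

For the other configurations we write

$$G_\Lambda(0,z)=G_\Lambda(0,0)\sum_{(u,u')}h(u)\,G_{\Lambda\setminus\{0\}}(u',z),\qquad h(u)=\sum_eG_{W'}(e,u),\tag{34}$$

where $W'=(\Lambda\cap W)\setminus\{0\}$ and the bonds $(u,u')$ leave $W$. Averaging over $V(0)$, and then over $V(u')$ and $V(z)$, produces $A_s^2$.

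We bound $h$ by the Combes–Thomas argument [4]. The symmetric part of $e^{\kappa x_1}(H_{W'}-E)e^{-\kappa x_1}$ is at least $\alpha-2(\cosh\kappa-1)$. The weighted source has squared norm at most $K-2+2\cosh2\kappa\le K+2$. Hence the Euclidean norm of $h$ on each face of $W$ is at most the square bracket in Eq. (31). Hölder's inequality bounds $\sum|h(u)|^s$ on a face by $M^{(d-1)(1-s/2)}$ times the $s$th power of that bracket. Summing over the $K$ faces and over the bonds in Eq. (33) gives the second term of Eq. (31).

These estimates are uniform in $\Lambda$, so Eq. (33) can be iterated:

$$\overline{|G_\Lambda(z,x)|^s}\le A_s\,q^{\lfloor|x-z|/(L+2)\rfloor}.\tag{35}$$

It remains to pass to the eigenfunctions $\Psi_j$ of $H_\Lambda$. Almost surely, those with $\Psi_j(0)\neq0$ satisfy

$$\Psi_j(x)/\Psi_j(0)=\sum_eG_{\Lambda\setminus\{0\}}(e,x;E_j).$$

As a function of energy, the right-hand side does not depend on $V(0)$. The spectral measure at the origin, integrated over $V(0)$, is the Lebesgue measure [4]. Using $P\le1/V_0$, we get

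$$\overline{\sum_{E_j\in I}|\Psi_j(0)|^{2-s}|\Psi_j(x)|^s}\le\frac1{V_0}\sum_e\int_{-K-V_0}^{E_0}\overline{|G_{\Lambda\setminus\{0\}}(e,x)|^s}\,dE.$$

Since $\sum_j|\Psi_j(0)|^s|\Psi_j(x)|^{2-s}\le1$, the Cauchy–Schwarz inequality shows that the left-hand side dominates the square of the finite-volume correlator. The correlator of an open interval is lower semicontinuous as $\Lambda\to\mathbb Z^d$ [4], and Eq. (32) follows.

### B. Below the edge

At short distances we supplement Eq. (32) with $Q_I(x)\le N(E_0)$, which is another consequence of the Cauchy–Schwarz inequality.

For $d=3$, take $s=3/4$, $\alpha=0.05$, $\kappa=0.215$ and $L=215$. Then $M=433$, and $A_s^2\le128$ for $V_0\ge1$. With Eq. (30), the two terms of Eq. (31) are smaller than $0.66$ and $0.23$. This proves that condition (4) implies a finite localization length.

For large $d$, take

$$E_0=E_*-\varepsilon,\qquad\alpha=\varepsilon/2,\qquad s=1/2,\qquad\kappa=\sqrt\varepsilon/2,\qquad L=\lceil d^3/\kappa\rceil.$$

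The denominator in Eq. (31) exceeds $\varepsilon/5$. Because $\varepsilon\ge e^{-n/2}$, all prefactors are at most $e^{Cd^2}$, whereas $\kappa L\ge d^3$. By Eq. (25) we may therefore use $q=e^{-\kappa(L+2)/3}$. Multiplying Eq. (32) by the inequality $Q_I^2\le N(E_0)^2$ gives

$$Q_I(x)^4\le\exp\left(Cd^3-2e^{n/2}-\kappa|x|/3\right)\le e^{-\kappa|x|/3}.$$

Thus $\xi\le12/\kappa$, which completes Eq. (9).

### C. Above the edge

Sharp features in momentum space require long lengths in real space, an idea used at weak disorder in Ref. [20]. Here the sharp feature is the peak of the spectral function.

Take the segment from a momentum maximizing $F(\mathbf k,E_*)$ to $(\pi/2,\dots,\pi/2)$. For $E_*\le E\le-(v+\eta)K$, we have $F\ge1$ at one end and $F=0$ at the other. We can therefore choose a point $\mathbf k_E$ on the segment with $F(\mathbf k_E,E)=1$.

Let $\delta=K^2e^{-n}$. Choose a continuous function $0\le\varphi_E\le1$ that equals $1$ within $\delta$ of $E$ and vanishes beyond $2\delta$. The corresponding spectral weight

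$$\rho_E(\mathbf k)=\langle1,\varphi_E(H_{\mathbf k})1\rangle$$

is continuous in $\mathbf k$ and lies between $0$ and $1$.

At $\mathbf k_E$, Eq. (16) shows that the part of $\psi$ with energies farther than $\delta$ from $E$ has norm at most $K^{-2}$. Hence $\lambda=\langle1,\psi\rangle\le\rho_E^{1/2}\|\psi\|+K^{-2}$. With $\lambda\ge c/K$ and $\|\psi\|\le C/K$, this gives

$$\rho_E(\mathbf k_E)\ge c.\tag{36}$$

At any momentum, projecting Eq. (16) on energies within $2\delta$ of $E$ gives $|1-F|\,\rho_E^{1/2}\le C\delta/K$. By Eq. (17), $|1-F(\mathbf k_{E'},E)|\ge c|E-E'|/K$. Therefore

$$\rho_E(\mathbf k_{E'})\le C\delta^2/(E-E')^2.\tag{37}$$

The interval $I$ contains at least $\varepsilon/(2K\delta)$ energies that are spaced by $K\delta$ and lie more than $2\delta$ from its ends. The segment has length at most $3K$ in the norm $\sum_j|k_j|$. Two of these energies, $E$ and $E'$, must then have momenta within $CK^4e^{-n}/\varepsilon$ of each other. By Eqs. (36) and (37), $\rho_E$ changes by at least a positive constant between these two momenta.

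Suppose now that $\xi(I)\le\ell=\varepsilon e^n/K^8$. The Fourier coefficients of $\rho_E$ in Eq. (12) are then at most $e^{-|x|/\ell}$. Those with $|x|>d^3\ell$ add up to at most

$$e^{-d^3/2}\sum_xe^{-|x|/(2\ell)}\le e^{-d^3/2}(5d\ell)^d,$$

which tends to zero because $\ln\ell=O(d)$. The remaining terms form a trigonometric polynomial bounded by $2$, of degree at most $d^3\ell$ in each variable. Bernstein's inequality bounds its partial derivatives by $2d^3\ell$. The change of $\rho_E$ between the two momenta is thus at most $o(1)+C/K$. This contradiction proves Eq. (10).

## V. Consequences for blue and red speckles

Our results give a controlled explanation of three observations made in Ref. [3].

- **The CPA edge is accurate at strong disorder.** Its error in Eq. (8) is of order $1/K$, for an energy of order $K$. The self-consistent Born approximation fails already at leading order: for $v\le1$ it gives $-K(1+v^2)$. At $v=1$ this is $-2K$, whereas $E_*\simeq-1.435K$.
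- **The momentum dependence is weak.** The first term of Eq. (19) that depends on momentum is $T(\mathbf k)\sigma^4$, of relative order $K^{-2}$. It describes alternating scattering on two neighboring sites, and it is also the first term missed by the CPA.
- **The color is decisive.** A red speckle has no comparable edge. Trial states supported on one sublattice have no hopping energy, so $N_{\rm red}(E)\ge\frac12e^{E/V_0-1}$ for $E\le V_0$, in any dimension. For $d=3$, $V_0=8$ and $E=-12.8$, this exceeds $0.037$, while the blue value is at most $e^{-35}$.

The sign of the correction in Eq. (8) also reveals a limit of the earlier approach. With the CPA self-energy as input, the SCTL can find mobile states only inside the CPA band. In high dimension, localization lengths that are at least exponential in $d$ already occur slightly below that band.

## VI. Summary and conclusion

We have determined the low-energy edge of the blue-speckle Anderson model in high dimension, for any fixed ratio of disorder to bandwidth. Below it, states are doubly exponentially rare and localized. Above it, the localization length is at least exponentially large. The edge is given by the CPA, with the explicit correction (8). In three dimensions, the single-site condition (4) proves localization below explicit energies at the disorder strengths studied numerically.

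The three-dimensional bound is not sharp. At $V_0=8$ it reaches $-12.85$, about $28\%$ of the way from the bottom of the spectrum to the numerical mobility edge $-9.93$ [3]. The sharp result requires sufficiently large $d$, and does not establish absolutely continuous spectrum. The red branch of the phase diagram and the critical disorder at its tip remain outside the present method.

## References

[1] S. S. Kondov *et al.*, Science **334**, 66 (2011); F. Jendrzejewski *et al.*, Nat. Phys. **8**, 398 (2012); G. Semeghini *et al.*, Nat. Phys. **11**, 554 (2015).

[2] D. Delande and G. Orso, Phys. Rev. Lett. **113**, 060601 (2014).

[3] M. Pasek, Z. Zhao, D. Delande, and G. Orso, Phys. Rev. A **92**, 053618 (2015), arXiv:1509.05650.

[4] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015).

[5] L. Li, S. Liu, and L. Zhang, arXiv:2609.30209.

[6] F. Klopp, Ann. Henri Poincaré **3**, 711 (2002); A. Elgart, Duke Math. J. **146**, 331 (2009).

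[7] J. Schenker, Lett. Math. Phys. **105**, 1 (2015).

[8] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[9] F. Yang and J. Yin, arXiv:2612.36895.

[10] V. Bapst, J. Math. Phys. **55**, 092101 (2014); A. Aggarwal and P. Lopatto, arXiv:2503.08949; L. Tonetti, L. F. Cugliandolo, and M. Tarzia, arXiv:2605.29745.

[11] R. Vlaming and D. Vollhardt, Phys. Rev. B **45**, 4637 (1992).

[12] S. V. Syzranov, V. Gurarie, and L. Radzihovsky, Phys. Rev. B **91**, 035133 (2015).

[13] C. Manai and S. Warzel, arXiv:2202.00334.

[14] C. Presilla and M. Ostilli, arXiv:1002.4409; see also M. Aizenman, M. Shamis, and S. Warzel, arXiv:1405.3951.

[15] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985); Y. Kang and J. Schenker, J. Stat. Phys. **134**, 1005 (2009).

[16] E. W. Montroll, J. Soc. Ind. Appl. Math. **4**, 241 (1956).

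[17] D. Paulin, L. Mackey, and J. A. Tropp, Ann. Probab. **44**, 3431 (2016), arXiv:1408.3470.

[18] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[19] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, *ibid.* **224**, 219 (2001).

[20] W. Schlag, C. Shubin, and T. Wolff, J. Anal. Math. **88**, 173 (2002).
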